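\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,url,cite,color}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\upp}{up}
\def\D{{\mathcal D}}
\def\Sym{{\mathcal S}}
\def\LL{{\mathcal L}}
\def\rr{{\mathbf r}}
\def\sss{{\mathbf s}}

\newcommand{\barc}[4]{\qbezier(#1,0)(#2,#3)(#4,0)}
\newcommand{\rarc}[4]{{\color{red}\thicklines\qbezier(#1,0)(#2,#3)(#4,0)}}
\newcommand{\dia}[1]{\mbox{\setlength{\unitlength}{0.4mm}%
\begin{picture}(68,16)(-1,-2)%
\put(0,0){\line(1,0){66}}%
\put(20,0){\circle*{2.5}}\put(26,0){\circle*{2.5}}%
\put(32,0){\circle*{2.5}}\put(46,0){\circle*{2.5}}%
#1\end{picture}\rule[-5mm]{0pt}{12mm}}}

\begin{document}
\title[The linearization formula for $q$-Laguerre polynomials]
{A short proof of the linearization formula for\\
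Al-Salam-Chihara $q$-Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Kasraoui, Stanton
and Zeng that the linearization coefficients of the Al-Salam-Chihara
$q$-Laguerre polynomials enumerate generalized derangements by weak excedances
and crossings. The proof rests on one local move, which involves three arcs
and lowers the number of crossings by one. It needs no symmetry lemma, no
sign-reversing involution and no prior knowledge of the moments.
\end{abstract}

\maketitle {\small \tableofcontents }
\vskip 0.5cm \noindent{\bf MR Subject Classifications}: Primary 05A15;
Secondary 05A30, 33D45.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Consider the monic Laguerre polynomials, given by $L_{-1}(x)=0$, $L_0(x)=1$ and
$$
L_{n+1}(x)=(x-2n-1)L_n(x)-n^2L_{n-1}(x).
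$$
They are orthogonal for the linear functional $\LL(x^n)=n!$. Let
$n=n_1+\cdots+n_k$, and cut $[n]=\{1,\ldots,n\}$ from left to right into
segments of lengths $n_1,\ldots,n_k$. We write $\D(n_1,\ldots,n_k)$ for the set
of \emph{generalized derangements}, that is, of permutations of $[n]$ which
send every integer out of its own segment. Even and Gillis~\cite{EG} proved that
\begin{equation}\label{eq:EG}
\LL(L_{n_1}(x)\cdots L_{n_k}(x))=|\D(n_1,\ldots,n_k)|.
\end{equation}

Formulas of this kind in which a parameter $q$ records crossings were found by
Ismail, Stanton and Viennot~\cite{ISV} for the $q$-Hermite polynomials, and by
Anshelevich~\cite{An} (see also~\cite{KiSZ}) for the $q$-Charlier polynomials.
The $q$-analogue of \eqref{eq:EG}, stated below as Theorem~\ref{thm:main}, is
due to Kasraoui, Stanton and Zeng~\cite{KSZ}. They established a recurrence
which merges an initial segment of length one with the next segment. As this
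recurrence acts only on the first two segments, they also had to show that the
enumerating polynomial is symmetric in $n_1,\ldots,n_k$. This takes two
bijections and is the longest part of their proof.

Two further proofs have appeared since. Ismail, Kasraoui and Zeng~\cite{IKZ}
obtained the formula by separation of variables. Their argument avoids the
moments, but takes its combinatorial input from~\cite{KSZ}. Hwang, Kim, Oh and
Yu~\cite{HKOY} built a signed matching model for the polynomials, rewrote the
known moments in terms of new statistics, and constructed a sign-reversing
involution on marked perfect matchings.

Our aim is to give a simpler proof. Once each integer is split into two
points, the merging recurrence has only two terms, and a local move
(Lemma~\ref{lem:move}) shows that it holds at \emph{every} segment, not just at
the first. The theorem then follows by expanding the segments one at a time,
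and both the symmetry and the moments come out as consequences.

The local move and this use of it are the only ingredients that we claim as
new. The idea of merging a singleton with its neighbour comes
from~\cite{KSZ,IKZ}; for $q=y=1$ our recurrence is the vertex deletion argument
familiar from matchings polynomials (cf.~\cite{Go}). The split diagrams are the
\emph{pignose diagrams} of Corteel, Josuat-Verg\`es and Kim~\cite{CJK}, who
used them to show, among other things, that crossings are invariant under
rotation. The same splitting occurs in the study of the moments by de M\'edicis
and Viennot~\cite{MV} and by Pan and Zeng~\cite{PZ}. Its algebraic counterpart,
the substitution $x=z^2$, is classical~\cite[Chapter~I]{Ch}.

In Section~2 we split the recurrence of the $q$-Laguerre polynomials into two
half steps, and in Section~3 we split permutations in the same way. The
linearization formula is deduced in Section~4 from the merging recurrence,
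which is proved in Section~5. No outside result is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $q$-Laguerre polynomials revisited}
Let $y$ and $q$ be indeterminates and put $[n]_q=1+q+\cdots+q^{n-1}$. The
$q$-Laguerre polynomials of~\cite{KSZ} are given by $L_0(x;q)=1$,
$L_1(x;q)=x-y$ and, for $n\geq1$,
\begin{equation}\label{eq:L}
L_{n+1}(x;q)=(x-y[n+1]_q-[n]_q)L_n(x;q)-y[n]_q^2L_{n-1}(x;q).
\end{equation}
Set
$$
\gamma_{2n-1}=y[n]_q,\qquad \gamma_{2n}=[n]_q\qquad(n\geq1),
$$
and define polynomials $P_m(z)$ by $P_0(z)=1$, $P_1(z)=z$ and
\begin{equation}\label{eq:P}
zP_m(z)=P_{m+1}(z)+\gamma_mP_{m-1}(z)\qquad(m\geq1).
\end{equation}

\begin{lem}\label{lem:even}
We have $P_{2n}(z)=L_n(z^2;q)$ for all $n\geq0$.
\end{lem}
\begin{proof}
We have $P_0=1$ and $P_2=z^2-y$. For $n\geq1$, applying \eqref{eq:P} twice gives
$$
z^2P_{2n}=P_{2n+2}+(\gamma_{2n+1}+\gamma_{2n})P_{2n}
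+\gamma_{2n}\gamma_{2n-1}P_{2n-2},
$$
which is \eqref{eq:L} with $x=z^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moments and diagrams}
For $\sigma$ in the set $\Sym_n$ of permutations of $[n]$, the numbers of
\emph{weak excedances} and of \emph{crossings} are
\begin{align*}
\wex(\sigma)&=\#\{i\mid i\leq\sigma(i)\},\\
\cro(\sigma)&=\#\{(i,j)\mid i<j\leq\sigma(i)<\sigma(j)
\ \text{ or }\ \sigma(i)<\sigma(j)<i<j\}.
\end{align*}
As in~\cite{KSZ}, let $\LL_q$ be the linear functional with moments
\begin{equation}\label{eq:mu}
\LL_q(x^n)=\mu_n:=\sum_{\sigma\in\Sym_n}y^{\wex(\sigma)}q^{\cro(\sigma)}
\qquad(\mu_0=1).
\end{equation}
We do not assume that the $L_n(x;q)$ are orthogonal for $\LL_q$; this will
follow (see Remark~\ref{rem:orth}).

A \emph{diagram} on $[N]$ is a partition of $[N]$ into pairs, called
\emph{arcs}, each made of an odd point and an even point. An arc is drawn above
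the line if its left end is odd, and below the line if its left end is even.
Two arcs \emph{cross} if they are on the same side of the line and can be
written $\{a,b\}$, $\{c,d\}$ with $a<c<b<d$. The \emph{weight} of a diagram $M$
with $\upp(M)$ upper arcs and $\cro(M)$ crossing pairs is
$$
w(M)=y^{\upp(M)}q^{\cro(M)}.
$$

Given integers $m_1,\ldots,m_t\geq0$ with sum $N$, cut $[N]$ from left to right
into segments of these lengths. Call a diagram on $[N]$ \emph{inhomogeneous} if
no arc has both ends in the same segment, and let $W(m_1,\ldots,m_t)$ be the
total weight of the inhomogeneous diagrams. Segments of length $0$ may be
omitted, and segments of length $1$ impose no condition. We write $1^j$ for a
string of $j$ ones.

\begin{lem}\label{lem:split}
We have
$$
W(2n_1,\ldots,2n_k)=\sum_{\sigma\in\D(n_1,\ldots,n_k)}
y^{\wex(\sigma)}q^{\cro(\sigma)}
\qquad\text{and}\qquad W(1^{2n})=\mu_n.
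$$
\end{lem}
\begin{proof}
Following~\cite{CJK}, send $\sigma\in\Sym_n$ to the diagram with arcs
$\{2i-1,2\sigma(i)\}$, $i\in[n]$. This is a bijection onto the diagrams on
$[2n]$. The arc of $i$ is an upper arc if and only if $i\leq\sigma(i)$. Upper
and lower crossings are described, respectively, by
\begin{align*}
2i-1<2j-1<2\sigma(i)<2\sigma(j)&\iff i<j\leq\sigma(i)<\sigma(j),\\
2\sigma(i)<2\sigma(j)<2i-1<2j-1&\iff \sigma(i)<\sigma(j)<i<j.
\end{align*}
So the diagram has weight $y^{\wex(\sigma)}q^{\cro(\sigma)}$. Finally, $i$ and
$\sigma(i)$ share a segment for $(n_1,\ldots,n_k)$ if and only if $2i-1$ and
$2\sigma(i)$ share a segment for $(2n_1,\ldots,2n_k)$.
\end{proof}

For instance, $\sigma=3\,4\,2\,1\in\D(2,2)$ gives the following diagram, of
weight $y^2q$.
\begin{center}
{\setlength{\unitlength}{0.8mm}
\begin{picture}(70,26)(0,-13)
\put(0,0){\line(1,0){30}}\put(40,0){\line(1,0){30}}
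\multiput(0,0)(10,0){8}{\circle*{1.5}}
\qbezier(0,0)(25,20)(50,0)\qbezier(20,0)(45,20)(70,0)
\qbezier(10,0)(35,-22)(60,0)\qbezier(30,0)(35,-8)(40,0)
\put(0,-4){\makebox(0,0){\footnotesize 1}}
\put(9,-4){\makebox(0,0){\footnotesize 2}}
\put(20,-3){\makebox(0,0){\footnotesize 3}}
\put(29,-4){\makebox(0,0){\footnotesize 4}}
\put(41,-4){\makebox(0,0){\footnotesize 5}}
\put(50,-3){\makebox(0,0){\footnotesize 6}}
\put(61,-4){\makebox(0,0){\footnotesize 7}}
\put(70,-4){\makebox(0,0){\footnotesize 8}}
\end{picture}}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearization coefficients}
We can now state the linearization formula.

\begin{thm}[Kasraoui, Stanton and Zeng~\cite{KSZ}]\label{thm:main}
For all $k\geq1$ and $n_1,\ldots,n_k\geq0$ we have
\begin{equation}\label{eq:main}
\LL_q(L_{n_1}(x;q)\cdots L_{n_k}(x;q))
=\sum_{\sigma\in\D(n_1,\ldots,n_k)}y^{\wex(\sigma)}q^{\cro(\sigma)}.
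\end{equation}
\end{thm}

The reason is that a segment of length $m$ obeys the recurrence \eqref{eq:P} of
$P_m(z)$, with a segment of length one in the role of $z$.

\begin{lem}\label{lem:rec}
Let $\rr$ and $\sss$ be finite, possibly empty, sequences of nonnegative
integers, where $\rr$ has even sum. Then, for $m\geq1$,
\begin{equation}\label{eq:rec}
W(\rr,m,1,\sss)=W(\rr,m+1,\sss)+\gamma_m\,W(\rr,m-1,\sss).
\end{equation}
\end{lem}
This lemma is proved in the next section.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Write $P_m(z)=\sum_jp_{m,j}z^j$. We claim that, for all $\rr$ of even sum and
all $\sss$,
\begin{equation}\label{eq:expand}
W(\rr,m,\sss)=\sum_jp_{m,j}\,W(\rr,1^j,\sss).
\end{equation}
This is trivial for $m=0$ and $m=1$. Suppose that it holds for $m-1$ and $m$.
Using it for $m$ with $(1,\sss)$ in place of $\sss$, we get from \eqref{eq:rec}
$$
W(\rr,m+1,\sss)=\sum_jp_{m,j}\,W(\rr,1^{j+1},\sss)
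-\gamma_m\sum_jp_{m-1,j}\,W(\rr,1^j,\sss).
$$
Since $P_{m+1}=zP_m-\gamma_mP_{m-1}$, this is \eqref{eq:expand} for $m+1$.

Now write $L_n(x;q)=\sum_j\ell_{n,j}x^j$. By Lemma~\ref{lem:even}, the case
$m=2n$ of \eqref{eq:expand} reads
$W(\rr,2n,\sss)=\sum_j\ell_{n,j}W(\rr,1^{2j},\sss)$. Apply this to each entry
of $(2n_1,\ldots,2n_k)$ in turn; the preceding entries always have even sum. We
obtain
$$
W(2n_1,\ldots,2n_k)=\sum_{j_1,\ldots,j_k}
\ell_{n_1,j_1}\cdots\ell_{n_k,j_k}\,W(1^{2(j_1+\cdots+j_k)}).
$$
By Lemma~\ref{lem:split}, the left side is the sum over derangements in
\eqref{eq:main}, and the last factor on the right is
$\LL_q(x^{j_1+\cdots+j_k})$. The theorem follows by linearity of $\LL_q$. \qed

\begin{remark}\label{rem:orth}
The set $\D(n_1,n_2)$ is empty when $n_1\neq n_2$, so \eqref{eq:main} shows
that the $L_n(x;q)$ are orthogonal for $\LL_q$. There is only one functional
with this property that sends $1$ to $1$, because it must vanish on $L_n(x;q)$
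for all $n\geq1$. Hence Theorem~\ref{thm:main} also holds if $\LL_q$ is defined
by orthogonality, and we have reproved the known fact~\cite{SS,Co} that the
moments of the $q$-Laguerre polynomials are given by \eqref{eq:mu}. The
symmetry of the right side of \eqref{eq:main} in $n_1,\ldots,n_k$ follows too.
\end{remark}

As an illustration, let us compute the coefficient for $(2,2,1)$ from
\eqref{eq:rec}. Clearly $W(4,2)=W(4,6)=0$ and $W(4,4)=y^2(1+q)^2$. Therefore
\begin{align*}
W(4,4,2)&=W(4,4,1,1)-\gamma_1W(4,4)\\
&=W(4,5,1)+\gamma_4W(4,3,1)-\gamma_1W(4,4)\\
&=(\gamma_5+\gamma_4-\gamma_1)W(4,4)=y^2(1+qy)(1+q)^3,
\end{align*}
in agreement with the list of sixteen derangements in~\cite[Section~4]{KSZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem:rec}}
Let $\tau_aM$ be the diagram obtained from $M$ by exchanging the points $a$ and
$a+2$. As these points have the same parity, $\tau_a$ is an involution on the
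diagrams on $[N]$ whenever $1\leq a\leq N-2$.

\begin{lem}\label{lem:move}
Let $\{a,b\}$ be an arc of a diagram $M$, with $b\geq a+3$, and suppose that no
arc has both ends strictly between $a$ and $b$. Then $w(M)=q\,w(\tau_aM)$.
\end{lem}

Let us deduce Lemma~\ref{lem:rec} from this. Consider the inhomogeneous
diagrams for $(\rr,m,1,\sss)$. Let $B$ be the displayed segment of length $m$,
and let $\{b\}$ be the segment that follows it. The diagrams in which $b$ is
not joined to a point of $B$ are exactly the inhomogeneous diagrams for
$(\rr,m+1,\sss)$. They give the first term on the right of \eqref{eq:rec}.

In each remaining diagram, by parity, $b$ is joined to $b-1-2j$ for some $j$
with $0\leq j<\lceil m/2\rceil$. Let $A_j$ be the set of these diagrams and
$w(A_j)$ its total weight. For $j\geq1$ put $a=b-1-2j$. Both $a$ and $a+2$ lie
in $B$, so $\tau_a$ preserves inhomogeneity and is a bijection from $A_j$ to
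$A_{j-1}$. All points strictly between $a$ and $b$ lie in $B$, so
Lemma~\ref{lem:move} applies and gives $w(A_j)=q\,w(A_{j-1})$. Hence
$$
\sum_jw(A_j)=\bigl[\lceil m/2\rceil\bigr]_q\;w(A_0).
$$
In a diagram of $A_0$ the arc $\{b-1,b\}$ crosses nothing. Since $\rr$ has even
sum, it is an upper arc if and only if $m$ is odd. Erasing this arc with its two
ends and renumbering preserves the order and the parity of the other points,
and is a bijection from $A_0$ to the inhomogeneous diagrams for
$(\rr,m-1,\sss)$. Thus $w(A_0)$ equals $y\,W(\rr,m-1,\sss)$ for odd $m$ and
$W(\rr,m-1,\sss)$ for even $m$. In both cases
$\sum_jw(A_j)=\gamma_mW(\rr,m-1,\sss)$, which proves \eqref{eq:rec}. \qed

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:move}.}
Let $e=\{a,b\}$, $f=\{a+1,u\}$ and $g=\{a+2,v\}$ be the arcs of $M$ at $a$,
$a+1$ and $a+2$. By hypothesis $u$ and $v$ lie outside the interval $[a,b]$.
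The move replaces $e$ by $e'=\{a+2,b\}$ and $g$ by $g'=\{a,v\}$. Neither arc
changes side, so $\upp(\tau_aM)=\upp(M)$. An end of any arc other than $e,f,g$
compares in the same way with $a$ and with $a+2$, so the crossings involving
such an arc are unaffected.

It remains to count the crossings among $e$, $f$ and $g$. By the parity of the
left ends, $f$ is on the side of $e$ if and only if $u<a$, and $g$ is on the
side of $e$ if and only if $v>b$. Each of $f$ and $g$ has exactly one end
between $a$ and $b$, so it crosses $e$ precisely when it is on the side of $e$.
Neither $f$ nor $g'$ has an end between $a+2$ and $b$, so neither crosses $e'$.
There are three cases, drawn in Table~\ref{tab:move}.
\begin{itemize}
\item[a)] $u,v<a$ or $u,v>b$. The arcs $f$ and $g$ are on opposite sides, and
exactly one of them crosses $e$. The count drops from $1$ to $0$.
\item[b)] $u<a$ and $v>b$. Both $f$ and $g$ cross $e$. They do not cross each
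other, whereas $f$ and $g'$ do, since $u<a<a+1<v$. The count drops from $2$
to~$1$.
\item[c)] $v<a$ and $u>b$. Both $f$ and $g$ are on the side opposite to $e$.
They cross each other, since $v<a+1<a+2<u$, whereas $f$ and $g'$ do not. The
count drops from $1$ to $0$.
\end{itemize}
So $\cro(\tau_aM)=\cro(M)-1$ in every case. \qed

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|ccc|}
\hline
Case & $M$ & $\longrightarrow$ & $\tau_aM$\\
\hline
a) $u,v<a$
& \dia{\rarc{20}{33}{20}{46}\barc{4}{15}{18}{26}\barc{10}{21}{-18}{32}}
& $\longrightarrow$
& \dia{\rarc{32}{39}{12}{46}\barc{4}{15}{18}{26}\barc{10}{15}{-12}{20}}\\
a) $u,v>b$
& \dia{\rarc{20}{33}{20}{46}\barc{26}{44}{-20}{62}\barc{32}{44}{18}{56}}
& $\longrightarrow$
& \dia{\rarc{32}{39}{12}{46}\barc{26}{44}{-20}{62}\barc{20}{38}{24}{56}}\\
\hline
b) $u<a$, $v>b$
& \dia{\rarc{20}{33}{20}{46}\barc{4}{15}{18}{26}\barc{32}{44}{18}{56}}
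& $\longrightarrow$
& \dia{\rarc{32}{39}{12}{46}\barc{4}{15}{18}{26}\barc{20}{38}{24}{56}}\\
\hline
c) $v<a$, $u>b$
& \dia{\rarc{20}{33}{20}{46}\barc{26}{44}{-20}{62}\barc{10}{21}{-18}{32}}
& $\longrightarrow$
& \dia{\rarc{32}{39}{12}{46}\barc{26}{44}{-20}{62}\barc{10}{15}{-12}{20}}\\
\hline
\end{tabular}
\medskip
\caption{The move $\tau_a$ for odd $a$. The dots are $a$, $a+1$, $a+2$ and $b$,
and the red arcs are $e$ and $e'$. For even $a$, reflect each picture in its
horizontal line.}\label{tab:move}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
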